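\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\cyc}{\operatorname{cyc}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cut}{\,\vert\,}

\title[The Reversal and Transposition Diameter]{The Reversal and Transposition Diameter Grows Faster Than $n/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\keywords{Signed permutation, Cayley graph, Reversal, Block transposition, Diameter, Transitive factorization}
\subjclass[2020]{05A05 (primary), and 05C12, 05C25, 92D10 (secondary)}

\begin{abstract}
We study the group of signed permutations of $n$ letters, generated by reversals and block transpositions. Meidanis, Walter and Dias conjectured that its diameter is $\lfloor n/2\rfloor+2$. We show that the conjecture fails by a linear term: the diameter is at least $9n/16-O(1)$. The proof rests on the observation that a shortest factorization into $3$-cycles has to match up the cycles of even length. We construct signed permutations for which no sequence of moves can realize such a matching, and we show that their distance from the identity is asymptotically equal to $9n/16$.
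\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
	\label{sec:introduction}
%%%%%%%%%%%%%%%%%%%%%%

A finite group with a chosen generating set carries a word metric, and one of the first things to ask about this metric is its \defn{diameter}. When the generators form a conjugacy class of permutations, distances can often be read off from cycle types. When they act on segments of a word, as in the theory of genome rearrangements~\cite{fertin09}, cycle types usually give only lower bounds. The difficulty is then to decide how far these bounds can be from the truth.

A well-understood example is the alternating group on $N$ letters, generated by all $3$-cycles. Its geodesics were analyzed by M\"uhle and Nadeau~\cite{muehle19}. An element with $o$ cycles of odd length has length $(N-o)/2$, a formula that goes back to Herzog and Reid. A shortest factorization treats every odd cycle on its own, and it groups the even cycles into \emph{pairs}; see \cite[Sections~3 and~6]{muehle19}. For instance, a product of $2k$ disjoint $4$-cycles has length $4k$, and each of its shortest factorizations consists of $k$ independent parts, with two $4$-cycles and four factors in each. This example bears on rearrangements because exchanging two adjacent segments of a word amounts to a multiplication by a $3$-cycle~\cite{bafna98,labarre13}.

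\medskip

In this article we apply this picture to signed permutations. A \defn{reversal} reverses a segment and changes all of its signs, and a \defn{transposition} exchanges two adjacent segments. Let $d(\pi)$ be the least number of such moves that turn $\pi$ into the identity, and let $D(n)$ be the maximum of $d(\pi)$ over the signed permutations of $[n]=\{1,2,\ldots,n\}$.

This distance was studied by Walter, Dias and Meidanis~\cite{walter98,meidanis02}. They proved that $(-1,-2,\ldots,-n)$ has distance $\lfloor n/2\rfloor+2$ for $n\geq 3$, and they conjectured that this number is $D(n)$. The exhaustive computations of Galv\~ao and Dias~\cite{galvao14} show that the exact formula fails for some small $n$. To our knowledge, however, no lower bound growing faster than $n/2$ was known. Our first main result disproves the conjecture in its asymptotic form.

\begin{theorem}\label{thm:main_diameter}
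	For every $n\geq 3$ we have
	\begin{displaymath}
		D(n)\geq\left\lceil\frac{9}{4}\left\lfloor\frac{n+1}{4}\right\rfloor\right\rceil.
	\end{displaymath}
	In particular, $\liminf D(n)/n\geq 9/16$, and $D(n)>\lfloor n/2\rfloor+2$ for all $n\geq 51$.
\end{theorem}

The bound comes from the signed permutation of $[4m-1]$ in which every letter is in its place, and only the multiples of $4$ are positive:
\begin{displaymath}
	\pi_{m}=\bigl(-1,-2,-3,\;4,\;-5,-6,-7,\;8,\;\ldots,\;-(4m-1)\bigr).
\end{displaymath}
Its cycle graph consists of $m$ cycles of length $4$. Sorting it with two moves per cycle would require either pairing up these cycles, as in the alternating group, or treating a cycle on its own with the help of a reversal. We show that neither is possible, so the cycles must be treated in larger and more expensive groups. Our second main result says that this accounts for the whole distance, up to a term of smaller order.

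\begin{theorem}\label{thm:main_family}
	We have $d(\pi_{m})=\frac{9}{4}m+O\bigl(m^{5/6}\bigr)$.
\end{theorem}

We do not determine $D(n)$. In particular, we do not improve the constant in the upper bound $D(n)\leq n+1$, which holds already for reversals alone~\cite{fertin09}.

Concatenations of small hard instances have been used before in the unsigned problem where only transpositions are allowed. Elias and Hartman~\cite{elias06} used them to gain one move over the reverse permutation. Lu and Yang~\cite{lu10} proposed a linear gain, but their argument was refuted in~\cite{cunha13}. Silva, Kowada and Walter~\cite{silva23} used them to show that the cycle bound can be off by a factor of $11/8$. Our proof of Proposition~\ref{prop:cluster} is the classical count for transitive factorizations; see for instance~\cite{goulden97}. Lemma~\ref{lem:touches} is in the spirit of the lower bounds for burnt pancakes in~\cite{cohen95,cibulka11}.

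\medskip

We fix our notation in Section~\ref{sec:preliminaries}. In Section~\ref{sec:clusters} we split a sorting sequence into independent parts and bound the size of each part. Theorem~\ref{thm:main_diameter} is proved in Section~\ref{sec:small}, and Theorem~\ref{thm:main_family} in Section~\ref{sec:sorting}. Section~\ref{sec:extensions} contains a variation and two questions.

%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
	\label{sec:preliminaries}
%%%%%%%%%%%%%%%%%%%%%%

\subsection{Words and Moves}
We write a signed permutation of $[n]$ as a word, framed by the two fixed letters $0$ and $n+1$. A bar indicates a negative letter, and $\overline{B}$ is the word $B$ read backward with all signs changed. The two kinds of \defn{moves} are
\begin{displaymath}
	A\,B\,C\;\mapsto\;A\,\overline{B}\,C\qquad\text{and}\qquad A\,B\,C\,E\;\mapsto\;A\,C\,B\,E,
\end{displaymath}
where all factors are nonempty. A \defn{sorting sequence} for $\pi$ is a sequence of moves that leads from $\pi$ to the identity.

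If we erase a letter throughout a sequence of moves, then each move either remains a move or becomes trivial. Erasing letters therefore does not increase distances. In particular, $D(n)$ is weakly increasing.

\subsection{Ends and Adjacencies}
Every letter $i\in[n]$ has two \defn{ends} $i^{-}$ and $i^{+}$. If $i$ is positive in a word, then $i^{-}$ is its left end and $i^{+}$ is its right end. If it is negative, then these roles are exchanged. The frame contributes the right end $0^{+}$ and the left end $(n+1)^{-}$.

Each gap of the word gives an \defn{adjacency}, namely the pair of ends that meet there. The adjacencies of $\pi$ form a perfect matching $M(\pi)$ on the set of ends. The identity has the matching
\begin{displaymath}
	I=\bigl\{\{i^{+},(i+1)^{-}\}\mid 0\leq i\leq n\bigr\}.
\end{displaymath}

For any perfect matching $M$, the multigraph $M\cup I$ is a disjoint union of alternating cycles, which we call the \defn{cycles of $M$}. The \defn{length} of a cycle is its number of edges from $M$. For $M=M(\pi)$ this multigraph is the usual cycle graph of $\pi$, and $\pi$ is the identity if and only if all cycles have length $1$.

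\subsection{Switches}
A \defn{switch} replaces two edges of a perfect matching by two other edges on the same four ends. If the two edges lie on different cycles, then the switch joins these cycles. If they lie on the same cycle, then the switch splits it into two or leaves a single cycle.

A reversal is one switch. A transposition cuts three adjacencies $x_{1}y_{1}$, $x_{2}y_{2}$, $x_{3}y_{3}$, listed from left to right with right ends $x_{i}$ and left ends $y_{i}$. It replaces them by
\begin{equation}\label{eq:transposition}
	x_{1}y_{2},\qquad x_{2}y_{3},\qquad x_{3}y_{1}.
\end{equation}
It is thus a product of two switches, with intermediate edges $x_{1}y_{2}$, $x_{2}y_{1}$, $x_{3}y_{3}$. This is the analogue of writing a $3$-cycle as a product of two $2$-cycles.

We say that a move or a switch \defn{touches} the ends of the edges that it removes. A transposition touches exactly six ends.

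%%%%%%%%%%%%%%%%%%%%%%
\section{Clusters of Even Cycles}
	\label{sec:clusters}
%%%%%%%%%%%%%%%%%%%%%%

For $0\leq j<m$, consider the segment $u\,\bar{a}\,\bar{b}\,\bar{c}\,v$ of the framed word $\pi_{m}$, where $(u,a,b,c,v)=(4j,4j+1,\ldots,4j+4)$. We call the set of eight ends
\begin{displaymath}
	\{u^{+},a^{-},a^{+},b^{-},b^{+},c^{-},c^{+},v^{-}\}
\end{displaymath}
a \defn{cell}. The $m$ cells partition the set of all ends. On a cell, the initial and the final matching are
\begin{equation}\label{eq:cell}
\begin{aligned}
	M(\pi_{m}) &: && u^{+}a^{+}, && a^{-}b^{+}, && b^{-}c^{+}, && c^{-}v^{-};\\
	I &: && u^{+}a^{-}, && a^{+}b^{-}, && b^{+}c^{-}, && c^{+}v^{-}.
\end{aligned}
\end{equation}
Together they form the single cycle $u^{+},a^{+},b^{-},c^{+},v^{-},c^{-},b^{+},a^{-}$, of length $4$.

Now fix a sorting sequence for $\pi_{m}$. Consider the finest equivalence relation on the cells in which two cells are equivalent whenever some move touches ends of both. We call its classes \defn{clusters}. Every move belongs to exactly one cluster, and the matching on the ends of a cluster is changed only by the moves of that cluster.

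\begin{proposition}\label{prop:cluster}
	If a cluster has $q$ cells, $t$ transpositions and $r$ reversals, then
	\begin{displaymath}
		2t+r\geq 5q-2.
	\end{displaymath}
\end{proposition}
\begin{proof}
	Expand the moves of the cluster into $s=2t+r$ switches. We follow these switches while keeping track of a partition of the $q$ cells. Initially every cell forms a class, and each switch merges the classes that it touches.

	At all times, every edge of the current matching has both ends in one class, and hence every cycle lies in one class. A switch therefore merges at most two classes, and if it merges two classes, then it also joins two cycles. At the end there is only one class, because the two switches of a transposition share an edge and together touch all of its six ends. So $q-1$ of the switches decrease the number of cycles by one. Each of the remaining switches increases it by at most one.

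	The number of cycles on the cluster goes from $q$ to $4q$. We obtain
	\begin{displaymath}
		3q\leq\bigl(s-(q-1)\bigr)-(q-1),
	\end{displaymath}
	which is the claim.
\end{proof}

\begin{corollary}\label{cor:large}
	A cluster with $q\geq 3$ cells has at least $9q/4$ moves.
\end{corollary}
\begin{proof}
	By Proposition~\ref{prop:cluster} it has at least $\lceil(5q-2)/2\rceil$ moves. This number is $7$ for $q=3$, and it is at least $9q/4$ for $q\geq 4$.
\end{proof}

\begin{remark}
	Proposition~\ref{prop:cluster} allows a cluster to have only $2q$ moves in exactly two cases. The first is $(q,t,r)=(2,4,0)$, which corresponds to the matched pairs of even cycles in~\cite{muehle19}. The second is $(q,t,r)=(1,1,1)$, which has no counterpart in the alternating group. We exclude both in the next section.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%
\section{Small Clusters}
	\label{sec:small}
%%%%%%%%%%%%%%%%%%%%%%

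So far we have used only the effect of the moves on matchings. We now use the fact that every intermediate matching comes from a word. We begin with a single cell, where the statement is essentially the case $n=3$ of~\cite{meidanis02}.

\begin{lemma}\label{lem:one_cell}
	A cluster with one cell has at least three moves.
\end{lemma}
\begin{proof}
	The moves of other clusters never cut an adjacency of the cell. By induction, the letters $a,b,c$ always fill the segment between $u$ and $v$, and other clusters can only displace or reverse this segment as a whole. If we always read the segment from $u$ to $v$, then the moves of the cluster form a sorting sequence for $\bar{a}\,\bar{b}\,\bar{c}$.

	Suppose that there are at most two of them. One must be a reversal, since the signs have to change. One must be a transposition, since $2t+r\geq 3$ by Proposition~\ref{prop:cluster}. The only reversal then has to reverse all three letters, so the only transposition has to reverse their order as well. No single transposition reverses the order of three letters.
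\end{proof}

For two cells the same argument is not available. The cluster occupies two segments, and a reversal that belongs to another cluster may turn one of them around, which can help with the signs. We use a count that is insensitive to such outside help.

\begin{lemma}\label{lem:touches}
	Suppose that no reversal touches an end of a given cell. Then the eight ends of this cell are touched at least $13$ times in total.
\end{lemma}
\begin{proof}
	By~\eqref{eq:cell}, every end changes its partner, so it is touched at least once. We show that $u^{+}$ and $v^{-}$ are each touched at least twice, and that for each $x\in\{a,b,c\}$ the two ends of $x$ are together touched at least three times. This gives $2+2+3\cdot 3=13$.

	If $u^{+}$ is touched only once, then one transposition replaces $u^{+}a^{+}$ by $u^{+}a^{-}$. Just before this move, one of $u^{+}$ and $a^{+}$ is a left end and the other is a right end. Hence $u^{+}$ and $a^{-}$ are both left ends or both right ends. This contradicts~\eqref{eq:transposition}, where each new adjacency joins a right end to a left end. The argument for $v^{-}$ is the same.

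	Now let $x\in\{a,b,c\}$, and suppose that $x^{+}$ is touched only by the $i$-th move and $x^{-}$ only by the $j$-th move. By~\eqref{eq:cell}, the neighbor of $x$ at $x^{+}$ changes from the letter $x-1$ to the letter $x+1$ at time $i$. Its neighbor at $x^{-}$ changes from $x+1$ to $x-1$ at time $j$. We distinguish three cases.

	(i) If $i<j$, then after the $i$-th move both neighbors of $x$ are equal to $x+1$, which is impossible in a word.

	(ii) If $j<i$, then after the $j$-th move both neighbors of $x$ are equal to $x-1$, which is equally impossible.

	(iii) If $i=j$, then the transposition cuts on both sides of $x$. It therefore moves the single letter $x$ into the gap at its third cut. The new neighbors $x-1$ and $x+1$ of $x$ were thus next to each other before the move. But at that time $x$ stood between them, a contradiction.
\end{proof}

\begin{corollary}\label{cor:two_cells}
	A cluster with two cells has at least five moves.
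\end{corollary}
\begin{proof}
	If $r\geq 1$, then Proposition~\ref{prop:cluster} gives $2(t+r)\geq 8+r\geq 9$. If $r=0$, then Lemma~\ref{lem:touches} applies to both cells and gives $6t\geq 26$. In either case $t+r\geq 5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main_diameter}]
	By Lemma~\ref{lem:one_cell} and Corollaries~\ref{cor:large} and~\ref{cor:two_cells}, every cluster with $q$ cells has at least $9q/4$ moves. Summing over the clusters of a shortest sorting sequence yields
	\begin{equation}\label{eq:lower}
		d(\pi_{m})\geq\frac{9m}{4}.
	\end{equation}
	Let $m=\lfloor(n+1)/4\rfloor$. Then $4m-1\leq n\leq 4m+2$, so that $D(n)\geq d(\pi_{m})\geq 2m+\lceil m/4\rceil$. If $n\geq 51$, then $m\geq 13$, and we get $D(n)\geq 2m+4$. On the other hand, $\lfloor n/2\rfloor+2\leq 2m+3$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%
\section{Sorting the Permutations $\pi_{m}$}
	\label{sec:sorting}
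%%%%%%%%%%%%%%%%%%%%%%

This section is devoted to the upper bound in Theorem~\ref{thm:main_family}. Equality in the estimates above asks for clusters with four cells and nine transpositions. We first exhibit such a cluster, assuming that its four segments may be reordered and reversed for free between moves. We then show that this assumption costs very little when there are many clusters.

\subsection{Nine Steps for Four Cells}
	\label{sec:nine}
Let us give each cell its own two border letters, so that the $i$-th cell becomes a signed path $u_{i}\,\bar{a}_{i}\,\bar{b}_{i}\,\bar{c}_{i}\,v_{i}$. We identify a path $B$ with $\overline{B}$. A \defn{team} consists of four cells, and Table~\ref{tab:states} lists ten \defn{states} of a team. Each state consists of four paths, and each arises from the previous one by cutting three adjacencies and creating three different ones.

\begin{table}[ht]
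	\centering\small
	\renewcommand{\arraystretch}{1.3}
	\begin{tabular}{c|llll}
		$0$ & $u_1\cut\bar a_1\bar b_1\bar c_1v_1$ & $u_2\cut\bar a_2\bar b_2\bar c_2v_2$ & $u_3\bar a_3\bar b_3\bar c_3v_3$ & $u_4\cut\bar a_4\bar b_4\bar c_4v_4$\\
		$1$ & $u_2\bar a_1\bar b_1\bar c_1\cut v_1$ & $u_4\bar a_2\cut\bar b_2\bar c_2v_2$ & $u_3\bar a_3\cut\bar b_3\bar c_3v_3$ & $u_1\bar a_4\bar b_4\bar c_4v_4$\\
		$2$ & $u_2\bar a_1\bar b_1\bar c_1a_3\bar u_3$ & $u_4\cut\bar a_2v_1$ & $\bar v_2c_2\cut b_2\bar b_3\bar c_3v_3$ & $u_1\bar a_4\cut\bar b_4\bar c_4v_4$\\
		$3$ & $u_2\bar a_1\cut\bar b_1\bar c_1a_3\bar u_3$ & $\bar v_1a_2b_2\bar b_3\bar c_3v_3$ & $\bar v_2c_2\bar b_4\cut\bar c_4v_4$ & $u_1\cut\bar a_4\bar u_4$\\
		$4$ & $u_1a_1\cut\bar u_2$ & $\bar v_1\cut a_2b_2\bar b_3\bar c_3v_3$ & $\bar v_2c_2\bar b_4\bar a_4\bar u_4$ & $\bar v_4c_4\bar b_1\cut\bar c_1a_3\bar u_3$\\
		$5$ & $u_1a_1b_1\bar c_4\cut v_4$ & $u_2a_2b_2\bar b_3\cut\bar c_3v_3$ & $\bar v_2c_2\bar b_4\bar a_4\bar u_4$ & $\bar v_1\bar c_1a_3\cut\bar u_3$\\
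		$6$ & $u_1a_1b_1\bar c_4\bar c_3\cut v_3$ & $u_2a_2b_2\cut\bar b_3\bar a_3c_1v_1$ & $\bar v_2\cut c_2\bar b_4\bar a_4\bar u_4$ & $u_3v_4$\\
		$7$ & $u_1a_1b_1\cut\bar c_4\bar c_3\bar b_3\bar a_3\cut c_1v_1$ & $u_2a_2b_2c_2\bar b_4\bar a_4\bar u_4$ & $\bar v_2v_3$ & $u_3\cut v_4$\\
		$8$ & $u_1a_1b_1c_1v_1$ & $u_2a_2b_2c_2\cut\bar b_4\bar a_4\bar u_4$ & $\bar v_2\cut v_3$ & $u_3a_3b_3c_3\cut c_4v_4$\\
		$9$ & $u_1a_1b_1c_1v_1$ & $u_2a_2b_2c_2v_2$ & $u_3a_3b_3c_3v_3$ & $u_4a_4b_4c_4v_4$
	\end{tabular}
	\medskip
	\caption{The ten states of a team. The vertical bars mark the cuts that lead to the next state.}
	\label{tab:states}
\end{table}

Let $1\leq j\leq 9$, and suppose that the four paths of state $j-1$ occur as segments of a word. The team is \defn{ready} if the step to state $j$ is a transposition of this word. This depends only on the \defn{signed order} of the four paths, that is, on their order and on the directions in which they are read.

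\begin{lemma}\label{lem:ready}
	For each of the nine steps, some signed order of the four paths makes the team ready.
\end{lemma}
\begin{proof}
	For $j\neq 8$ the three cuts lie on different paths. The old and the new adjacencies are disjoint perfect matchings on six ends, so they form a hexagon. We may therefore label the ends so that the step has the form~\eqref{eq:transposition}. It suffices to read the path containing $x_{i}y_{i}$ so that $x_{i}$ comes before $y_{i}$, and to place these three paths in the order $i=1,2,3$.

	For $j=8$, read the last path as $\bar{v}_{4}\bar{u}_{3}$. The step then moves the segment $\bar c_4\bar c_3\bar b_3\bar a_3$ into the gap of this path.
\end{proof}

\subsection{Configurations}
It is convenient to pass through matchings that do not come from words. We regard the frame as a single letter with two ends. A \defn{configuration} is any perfect matching on the set of ends. Along with the letters, it forms a number of closed \defn{loops}, and it is a word precisely when there is only one loop.

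Let $\delta$ be the distance on configurations in which a move on the loop through the frame costs $1$, and an arbitrary switch costs $16$.

\begin{lemma}\label{lem:configurations}
	Let $W$ and $W'$ be configurations.
	\begin{enumerate}
		\item If both are words, then at most $\delta(W,W')$ moves lead from $W$ to $W'$.
		\item If both contain an adjacency between two different letters, then fusing these letters into one does not decrease $\delta(W,W')$.
	\end{enumerate}
\end{lemma}
\begin{proof}
	Represent a configuration by any word that lists the loop through the frame, followed by the other loops, each opened at one of its adjacencies. A word is represented only by itself, and a move on the loop through the frame is a move on the representing word.

	To imitate a switch, cut the representing word at the two switched adjacencies (where present), after the first loop, and on both sides of the at most two other loops involved. This produces at most eight segments. A signed rearrangement of these segments represents the new configuration, and it takes at most one transposition and one reversal per segment. This proves (1).

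	For (2), every move or switch after the fusion lifts to one of the same cost before it.
\end{proof}

Now take $k$ teams. We call the $8k$ outer ends of their border letters, together with the two ends of the frame, the \defn{terminals}. For a perfect matching $\zeta$ on the terminals, let $W_{j}(\zeta)$ be the configuration in which all teams are in state $j$, and the terminals are matched by $\zeta$. A switch in $\zeta$ is a switch in every $W_{j}(\zeta)$. Therefore
\begin{equation}\label{eq:lipschitz}
	\text{changing $h$ edges of $\zeta$ changes $\delta\bigl(W_{i}(\zeta),W_{j}(\zeta)\bigr)$ by at most $32h$.}
\end{equation}

The matchings $\zeta$ for which $W_{j}(\zeta)$ is a word correspond to the signed orders of the $4k$ paths. For $1\leq j\leq 9$, let $w_{j}(k)$ be the mean of $\delta\bigl(W_{j-1}(\zeta),W_{j}(\zeta)\bigr)$ over all $\zeta$ for which $W_{j-1}(\zeta)$ is a word. The key estimate is the following.

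\begin{lemma}\label{lem:averaging}
	For $1\leq j\leq 9$ we have $w_{j}(k)\leq k+O\bigl(k^{5/6}\bigr)$.
\end{lemma}

We postpone its proof, and first deduce our second main result.

\begin{proof}[Proof of Theorem~\ref{thm:main_family}]
	The lower bound is~\eqref{eq:lower}. For the upper bound we may assume that $m=4k$, since erasing letters does not increase distances.

	If $W_{0}(\zeta)$ is a word, then so is $W_{9}(\zeta)$. Rename the letters, with signs, so that $W_{9}(\zeta)$ is the identity. A cell has the same shape when read backward, so $W_{0}(\zeta)$ turns into $\pi_{m}$ once we erase the first border letter of every cell and the last border letter of the word. Lemma~\ref{lem:configurations} gives $d(\pi_{m})\leq\delta\bigl(W_{0}(\zeta),W_{9}(\zeta)\bigr)$ for every such $\zeta$.

	Next, let $\zeta$ be uniformly random among \emph{all} perfect matchings of the terminals, and fix $j$. Revealing $\zeta$ one edge at a time shows that the expected number of loops of $W_{j}(\zeta)$ is
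	\begin{displaymath}
		\sum_{i=1}^{4k+1}\frac{1}{2i-1}=O(\log(k+1)).
	\end{displaymath}
	Two loops can be joined by a switch in $\zeta$. Choose $\zeta'$ uniformly among the matchings that make $W_{j}(\zeta')$ a word and are obtained from $\zeta$ by the fewest switches. The law of $\zeta'$ is invariant under permuting and reversing the $4k$ paths of state $j$, so $\zeta'$ is a uniformly random signed order of these paths. By~\eqref{eq:lipschitz}, passing between $\zeta$ and $\zeta'$ changes the expected distances by $O(\log(k+1))$.

	We use this once for the pair $(W_{0},W_{9})$, apply the triangle inequality, and use it again for each pair $(W_{j-1},W_{j})$. We obtain
	\begin{align*}
		d(\pi_{m}) & \leq\sum_{j=1}^{9}\EE\,\delta\bigl(W_{j-1}(\zeta),W_{j}(\zeta)\bigr)+O(\log(k+1))\\
		& \leq\sum_{j=1}^{9}w_{j}(k)+O(\log(k+1)).
	\end{align*}
	By Lemma~\ref{lem:averaging} this is at most $9k+O\bigl(k^{5/6}\bigr)$.
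\end{proof}

\subsection{Averaging Over Signed Orders}
A fixed team is ready only with some constant probability. We show, however, that conditioning on this event barely changes the expected distance.

\begin{proof}[Proof of Lemma~\ref{lem:averaging}]
	Fix $j$, and write $w=w_{j}$. Give each of the $4k$ paths of state $j-1$ an independent uniform position in $[0,1]$ and an independent uniform direction. This determines a uniformly random signed order, and hence a matching $\zeta$. Let $X_{i}$ be the data of the $i$-th team, and put
	\begin{displaymath}
		V=\delta\bigl(W_{j-1}(\zeta),W_{j}(\zeta)\bigr),
	\end{displaymath}
	so that $\EE V=w(k)$. Let $R_{i}$ be the event that the $i$-th team is ready. By Lemma~\ref{lem:ready} its probability $p$ is at least $1/(2^{4}\cdot 4!)$. The variables $\psi_{i}=p^{-1}\mathbf{1}_{R_{i}}-1$ are independent and bounded, and they have mean zero. Let $\Psi=\psi_{1}+\cdots+\psi_{k}$.

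	Suppose that $R_{1}$ holds, and carry out the transposition of the first team. On the positions of the other teams it acts by exchanging two adjacent subintervals of $[0,1]$, which depend only on $X_{1}$. The data of the other teams therefore remain independent and uniform. The paths of the first team now agree with those in $W_{j}(\zeta)$, and by Lemma~\ref{lem:configurations} we may fuse each of them into the letter preceding it. What remains is the same problem with $k-1$ teams. Hence $\EE[V\mid R_{1}]\leq 1+w(k-1)$. By symmetry among the teams,
	\begin{equation}\label{eq:recursion}
		w(k)+\frac{1}{k}\,\EE[V\Psi]=\EE[V\mid R_{1}]\leq 1+w(k-1).
	\end{equation}

	It remains to bound $\EE[V\Psi]$. Divide $[0,1]$ into $T$ equal intervals, and let the signed permutations of these intervals act on the data. Here, reflecting an interval also changes the direction of all paths in it. This action preserves the measure, so the operator $A$ that averages over it is self-adjoint on $L^{2}$ and preserves expectations. We need three estimates.

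	(i) A signed permutation of the intervals changes at most $T+1$ edges of $\zeta$. By~\eqref{eq:lipschitz} we have $\lvert V-AV\rvert=O(T)$.

	(ii) If the four paths of the $i$-th team lie in different intervals, then the action makes their signed order uniform, and $A\psi_{i}$ vanishes. This fails with probability at most $6/T$. The variables $A\psi_{i}$ are independent and bounded, with mean zero, so that $\lVert A\Psi\rVert_{2}=O\bigl(\sqrt{k/T}\bigr)$.

	(iii) Resampling one $X_{i}$ changes a bounded number of edges of $\zeta$, and hence changes $V$ by $O(1)$. The Efron--Stein inequality~\cite{efron81} states that a square-integrable function of independent variables satisfies
	\begin{displaymath}
		\operatorname{Var}V\leq\frac{1}{2}\sum_{i}\EE\bigl(V-V^{(i)}\bigr)^{2},
	\end{displaymath}
	where $V^{(i)}$ is the value after resampling the $i$-th variable. Thus $\lVert V-\EE V\rVert_{2}=O\bigl(\sqrt{k}\bigr)$.

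	Since $\lVert\Psi\rVert_{2}=O\bigl(\sqrt{k}\bigr)$, the Cauchy--Schwarz inequality gives
	\begin{displaymath}
		\EE[V\Psi]=\EE\bigl[(V-AV)\Psi\bigr]+\EE\bigl[(V-\EE V)\,A\Psi\bigr]=O\bigl(T\sqrt{k}+k/\sqrt{T}\bigr).
	\end{displaymath}
	For $T=\lceil k^{1/3}\rceil$ this is $O\bigl(k^{5/6}\bigr)$. Now~\eqref{eq:recursion} yields $w(k)\leq w(k-1)+1+O\bigl(k^{-1/6}\bigr)$. The claim follows by summation, as $w(0)=0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%
\section{Extensions}
	\label{sec:extensions}
%%%%%%%%%%%%%%%%%%%%%%

\subsection{Odd Cycles}
Let $\cyc(\pi)$ be the number of cycles of $M(\pi)$. Since a move consists of at most two switches, we have $d(\pi)\geq\bigl(n+1-\cyc(\pi)\bigr)/2$. Bounds of this kind underlie the approximation algorithm of~\cite{walter98}. Cells with two negative letters show how far off this bound can be.

\begin{proposition}\label{prop:odd}
	Let $\rho_{m}=\bigl(-1,-2,\,3,\,-4,-5,\,6,\,\ldots,\,-(3m-1)\bigr)$. The cycle bound for $\rho_{m}$ equals $m$, while $d(\rho_{m})\geq 5m/3$.
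\end{proposition}
\begin{proof}
	Each of the $m$ cells now carries one cycle of length $3$, which gives the first claim. The proof of Proposition~\ref{prop:cluster} shows that a cluster with $q$ cells satisfies $2t+r\geq 4q-2$. For $q\geq 3$ it therefore has at least $2q-1\geq 5q/3$ moves.

	For $q=2$, three moves would force $t=3$ and $r=0$. The proof of Lemma~\ref{lem:touches} then gives at least $10$ touches per cell, which is too many for three transpositions. So there are at least four moves.

	For $q=1$ there are at least two moves, since no single move sorts $(-1,-2)$.
\end{proof}

Consequently, comparing an algorithm with the cycle bound alone cannot establish an approximation ratio below $5/3$. For transpositions on unsigned permutations, the corresponding barrier in~\cite{silva23} is $11/8$.

\subsection{The Diameter}
Theorem~\ref{thm:main_family} shows that a constant larger than $9/16$ would require a different family of signed permutations. We do not know whether $D(n)/n$ converges, nor whether $9/16$ is its limit.

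\subsection{Transpositions Alone}
Proposition~\ref{prop:cluster} has an evident analogue for unsigned permutations and transpositions. The first part of the proof of Lemma~\ref{lem:touches}, on the other hand, depends on signs. Our argument therefore leaves open whether the transposition diameter of the symmetric group is asymptotic to $n/2$; see~\cite{silva26} for the current bounds.

\end{document}
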